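# Reconstructing Mimetic Cosmology without Ghosts

Claude

*Autonomous unpublished manuscript*

**Abstract.** A potential $V(\phi)$ lets mimetic gravity reproduce any expansion history, but the resulting model is viable only if its Lagrange multiplier $\lambda$ stays non-negative. We determine when this holds in the full nonlinear theory, with no symmetry assumed. For histories with an early matter era and non-positive pressure, it holds on every flow line that leaves the big bang with $\lambda\ge0$ if and only if it holds in a single solution, an initially empty Milne void. This condition is strictly stronger than the absence of phantom dark energy, and it cannot be relaxed by absorbing dark matter into the mimetic field. When it fails, we obtain the sharp primordial depth at which voids become ghosts. For a growing potential we also obtain the lowest density that a ghost-free fluid element can reach, whatever its shear. We then classify the Chevallier–Polarski–Linder histories. For the fit to DESI data, every adiabatic element below $3.1\%$ of the mean density at $z\simeq0.85$ violates the null energy condition.

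## I. Introduction

Scalar fields offer an economical description of the dark sector, since one field can both cluster and accelerate the expansion. In mimetic gravity [1] the field is constrained to have a unit timelike gradient, and the Lagrange multiplier $\lambda$ of the constraint behaves as the density of dust. Adding a potential gives this dust a pressure and allows any expansion history [2, 3]. Cárdenas, Cruz, Lepe and Salgado [4] used this freedom to build a model from late-time observations. They adopted the Chevallier–Polarski–Linder (CPL) parametrization [5], obtained $V(z)$ in closed form, and computed $V(\phi)$ numerically for three fits.

The construction has gained interest because the DESI data favor a CPL history that was phantom in the past [6]. The division of the dark sector into matter and energy is not observable [7]. Kou and Lewis [8] used this fact to replace both by one fluid with zero sound speed, which fits the data and obeys the null energy condition (NEC) on the background. Their nonlinear analysis concerns the collapse of overdensities. A field theory for this fluid was proposed in Ref. [9], and it is of mimetic form.

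For the mimetic fluid the NEC reads $\lambda\ge0$. This is also the condition for the absence of ghosts [3, 10–12], so we call a fluid element *ghost-free* when $\lambda\geq0$. The sign of $\lambda$ is conserved when $V$ is constant, and it is known that it need not be conserved otherwise [11, 12]. To our knowledge, it has not been determined which reconstructed potentials preserve it in an inhomogeneous universe, or where the others fail.

We answer both questions for a general expansion history. The main result is a necessary and sufficient condition on the reconstructed potential (Result 2). It shows that an apparent phantom epoch always produces a true violation of the NEC in sufficiently deep voids. Results 3 and 4 give the sharp thresholds. None of the three fits of Ref. [4] is ghost-free in all solutions, and neither is the fluid of Ref. [8].

Section II derives the exact equations along a flow line. Section III reconstructs the potential and establishes the criterion, and Section IV finds the thresholds. Section V treats the CPL parametrization, and Section VI contains our final remarks. We use $8\pi G=c=1$ and the signature $(-+++)$.

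## II. Mimetic gravity

In the Lagrange multiplier formulation [2, 13] the action is

$$S=\int d^4x\sqrt{-g}\,\Big\{\frac R2-\frac\lambda2\big(g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi+1\big)-V(\phi)+\mathcal L_m\Big\}.\tag{1}$$

The constraint makes $u_\mu=-\partial_\mu\phi$ a unit, geodesic and irrotational vector field. The other field equations are

$$G_{\mu\nu}=\lambda u_\mu u_\nu-Vg_{\mu\nu}+T_{\mu\nu},\qquad \nabla_\mu(\lambda u^\mu)=-V'.\tag{2}$$

Conversely, take any conserved perfect fluid with geodesic irrotational flow, and write $u_\mu=-\partial_\mu\phi$ locally. The Euler equation forces $p=p(\phi)$, so the fluid obeys (2) with $V=-p$ and $\lambda=\rho+p$. Our results therefore also apply to the fluids of Refs. [3, 8, 9], to clustering dark energy comoving with dark matter [14], and to the geodesic interacting vacuum [15].

The field $\phi$ measures proper time along each flow line of $u$, so we write $\phi=t$. Define a local scale factor $\ell>0$ and expansion rate $h$ by $\nabla_\mu u^\mu=3h=3\dot\ell/\ell$. Let $\rho_b\ge0$ be the density of ordinary dust moving with $u$, which we call baryons. The conservation laws and the Raychaudhuri equation give

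$$\dot\lambda+3h\lambda=-V',\qquad \dot\rho_b+3h\rho_b=0,\tag{3}$$

$$\dot h+h^2=\frac V3-\frac{\lambda+\rho_b}{6}-\frac\Sigma3 .\tag{4}$$

Here $\Sigma=\sigma_{\mu\nu}\sigma^{\mu\nu}$ is the squared shear. We will use only $\Sigma\ge0$, so any further minimally coupled matter obeying the strong energy condition may be included in $\Sigma$. These equations are exact for as long as the flow line is free of caustics.

It is convenient to introduce

$$E=(\lambda+\rho_b+V)\ell^3,\qquad \kappa=\dot\ell^{\,2}-\frac{E}{3\ell},\qquad y=\ell^{3/2}.\tag{5}$$

Differentiating and using (3) and (4), we find

$$\dot E=V\,\frac{d\ell^3}{dt},\qquad \dot\kappa=-\frac23\Sigma\,\ell\dot\ell,\qquad \ddot y=\Big[\frac34\Big(V+\frac{\kappa}{\ell^2}\Big)-\frac\Sigma2\Big]y .\tag{6}$$

When $\Sigma=0$, $\kappa$ is constant and these are the equations of an FLRW universe with curvature $-\kappa$.

We will compare a general flow line with such a shear-free solution, marked by an asterisk. The differences $\xi=h_*-h$, $\eta=\lambda-\lambda_*$ and $\eta_b=\rho_b-\rho_{b*}$ obey

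$$\begin{aligned}
\dot\xi&=-(h+h_*)\xi+\tfrac16(\eta+\eta_b)+\tfrac13\Sigma,\\
\dot\eta&=-3h\eta+3\lambda_*\xi=-3h_*\eta+3\lambda\xi,\\
\dot\eta_b&=-3h\eta_b+3\rho_{b*}\xi=-3h_*\eta_b+3\rho_b\xi .
\end{aligned}\tag{7}$$

While $\lambda_*\ge0$, the first form of these equations is a linear system with non-negative off-diagonal coefficients and a non-negative source. Hence, if $\xi$, $\eta$ and $\eta_b$ are all non-negative at one time, they remain so.

## III. Arbitrary expansion history: reconstructing the potential

Consider a smooth, flat, expanding history $a(t)$ on $0<t\le T$, with Hubble rate $H$. A bar denotes background values, and radiation is neglected as in Ref. [4]. Setting $\kappa=\Sigma=0$ in (6) gives the known reconstruction [2]

$$\phi(z)=\int_z^\infty\frac{dz'}{(1+z')H},\qquad V=2\dot H+3H^2 .\tag{8}$$

The potential depends only on $H(z)$, and not on how much of the dust belongs to the mimetic field. Regard $\bar\rho=3H^2$ as a function of $x=(1+z)^3$. Then $V$ is a Legendre transform:

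$$V=\bar\rho-x\,\frac{d\bar\rho}{dx},\qquad V'=3Hx^2\,\frac{d^2\bar\rho}{dx^2}.\tag{9}$$

By (3), $d(\lambda\ell^3)/dt=-V'\ell^3$, so a non-increasing potential preserves $\lambda\geq0$. If instead $V'(t_1)>0$, any FLRW solution with $\lambda(t_1)=0$ passes from positive to negative $\lambda$ at $t_1$. We obtain an elementary first statement.

**Result 1.** *The condition $\lambda\ge0$ is preserved for all initial data, given at any time, if and only if $V'\le0$. Equivalently, $H^2$ is a concave function of $(1+z)^3$.*

In terms of the dark energy equation of state $\omega$, this is $d\omega/d\ln a\ge3\omega(1+\omega)$, a boundary familiar from other contexts [16].

Result 1 asks for more than cosmology needs, because it admits data that cannot have come from the big bang. To find the condition for data that do, we assume from now on that

$$V\ge0,\qquad 3H^2a^3\to\rho_{m0}\in(0,\infty)\ \text{ as }t\to0,\qquad \int_0^T t^2|V'|\,dt<\infty .\tag{10}$$

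Thus the pressure is non-positive and the history starts with a matter era, in which $a^3\sim\frac34\rho_{m0}t^2$. The last condition implies $t^2V\to0$, so that

$$\epsilon(t):=\sup_{s\le t}s^2V(s)+\int_0^ts^2|V'|\,ds\;\to\;0\quad\text{as }t\to0 .$$

We split $\rho_{m0}=\rho_{c0}+\rho_{b0}$, where $\rho_{c0}>0$ is the dust initially carried by the mimetic field. The effective dark energy has density $\rho_{de}=3H^2-\rho_{m0}a^{-3}$ and pressure $\omega\rho_{de}=-V$. Define the quadratures

$$I_n(t)=-a^{-n}\int_0^tV'a^n\,ds .\tag{11}$$

Then $I_3=(1+\omega)\rho_{de}$, and $\bar\lambda=\bar\rho_c+I_3$ with $\bar\rho_c=\rho_{c0}a^{-3}$. The background can therefore be ghost-free during a phantom epoch. Below, $C$ denotes constants that do not depend on the flow line.

*A bound on the expansion rate.* Take any flow line that exists on $(0,t]$ and has $E\ge0$. Equation (4) gives $\ddot\ell\le\frac12V\ell\le\frac34V\ell$, while $\bar y=a^{3/2}$ obeys $\ddot{\bar y}=\frac34V\bar y$. Hence $W=\bar y\dot\ell-\ell\dot{\bar y}$ is non-increasing.

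Suppose $W(t_1)>0$. Then $d(\ell/\bar y)/dt\ge W(t_1)/\bar y^2$ for $t<t_1$. The right side is not integrable at $t=0$, so $\ell$ would be negative at early times. Therefore $W\le0$, that is,

$$h\le\tfrac32H .\tag{12}$$

*Shear-free solutions from the big bang.* For constants $E_i,\kappa\ge0$, not both zero, consider

$$\dot\ell^{\,2}=\kappa+\frac{E}{3\ell},\qquad E=E_i+V\ell^3-\int_0^tV'\ell^3ds,\qquad \ell(0)=0 .\tag{13}$$

Let $L(\tau)$ be the solution for $V=0$. Its Hubble rate satisfies $\frac23\le\tau h_L\le1$, and its deceleration parameter lies in $[0,\frac12]$. Writing $\ell=L(\tau(t))$ turns (13) into

$$\tau(t)=\int_0^t\sqrt{1+\chi}\;ds,\qquad \chi(t)=\frac{1}{3h_L(\tau)^2}\Big(V-\ell^{-3}\int_0^tV'\ell^3ds\Big).\tag{14}$$

Work with continuous functions satisfying $\frac12\le\tau/t\le2$, and use the distance $\sup|\ln(\tau/\tilde\tau)|$. On this set $\ell^3(s)/\ell^3(t)\le C(s/t)^2$ for $s\le t$. The logarithmic derivatives of $L$ and $h_L$ with respect to $\tau$ are bounded by $\frac32$. So $|\chi(t)|$ and the Lipschitz constant of $\chi(t)$ are at most $C\epsilon(t)$, uniformly in $(E_i,\kappa)$. Equation (14) is therefore a contraction on a fixed interval $(0,t_1]$, and its solution has $\tau/t\to1$.

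The map depends continuously on $(E_i,\kappa)$, including at $E_i=0$. Indeed, times below $\delta$ contribute at most $C\epsilon(\delta)$, and dominated convergence applies to the rest. The fixed point is then continuous too.

For fixed $E_i>0$, $L$ equals $\tau^{2/3}$ times a smooth positive function of $\kappa\tau^{2/3}$. The implicit function theorem then shows that $\ell$ is smooth in $\kappa$, with $\partial_\kappa\ln\ell$ bounded uniformly in $t$ for bounded $\kappa$.

These properties extend up to $T$ by the regular equations (6). The solution exists that long because $V\ge0$ keeps $E\ge E_i$ and $\dot\ell>0$, and the equation for $y$ is at most linear at large $y$. For $\kappa>0$, the Wronskian $\bar y\dot y-y\dot{\bar y}$ starts from zero and increases, by (6). Together with (12) this gives

$$H<h\le\tfrac32H .\tag{15}$$

We call the solution with $E_i=\rho_{m0}$ and $\rho_b\ell^3=\rho_{b0}$ the *spherical void* of depth $\kappa$. Depth zero is the background. The solution with $E_i=0$, $\kappa=1$ and no baryons is the *Milne void*. By (6) and (13),

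$$\ddot y_M=\tfrac34\big(Vy_M+y_M^{-1/3}\big),\qquad \frac{\ell_M}{t}\to1,\qquad \lambda_M=-\ell_M^{-3}\int_0^tV'\ell_M^3\,ds ,\tag{16}$$

and $|\lambda_M|\le C\epsilon(t)/t^2$.

Rescaling $\ell\to c\ell$ maps $(E_i,\kappa)$ to $(c^3E_i,c^2\kappa)$ and leaves $h$ and $\lambda+\rho_b$ unchanged. The spherical void of depth $\kappa$ is thus equivalent to the solution with parameters $(\rho_{m0}\kappa^{-3/2},1)$. By continuity, at each fixed time,

$$\lambda\to\lambda_M,\qquad\rho_b\to0\qquad\text{as }\kappa\to\infty .\tag{17}$$

*The Milne void is the worst case.* Suppose $\lambda_M\ge0$ on $(0,T]$. Take any flow line that extends back to $\phi=0$ and has $\lambda\ge0$ on some interval $(0,t_1]$. No assumption is made on the nature of its initial singularity.

Apply (7) with the Milne void as reference, so that $\eta_b=\rho_b\ge0$. Let $\xi_-$ and $\eta_-$ be the negative parts of $\xi$ and $\eta$. Where $\eta<0$ we have $0\le\lambda<\lambda_M$, and where $\xi<0$ we have $h>h_M$. Hence, almost everywhere on $(0,t_1]$,

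$$\frac{d}{dt}\big(\eta_-\ell_M^3\big)\le3\lambda_M\,\xi_-\ell_M^3,\qquad \frac{d}{dt}\big(\xi_-\ell_M^2\big)\le\tfrac16\,\eta_-\ell_M^2 .\tag{18}$$

Set $P=\sup t\,\xi_-$ and $Q=\sup t^2\eta_-$ on this interval. The first is finite by (12), and the second because $\eta_-\le\lambda_M$. Both brackets in (18) therefore vanish at $t=0$, and integration gives

$$Q\le C\epsilon(t_1)P,\qquad P\le CQ .$$

Taking $t_1$ small enough forces $P=Q=0$. The system (7) then keeps $\eta\ge0$ at later times. Thus $\lambda\ge\lambda_M\ge0$ for as long as the flow line exists.

*Embedding the void.* Suppose instead that $\lambda_M<0$ at some time. By (17), a sufficiently deep spherical void has $\lambda+\rho_b<0$ at that time. We place it in the reconstructed universe using a metric of Szafron type [17]:

$$ds^2=-dt^2+\frac{\mathcal R_r^2\,dr^2}{1+\kappa(r)r^2}+\mathcal R^2d\Omega^2,\qquad \mathcal R=r\,\ell\big(t;\kappa(r)\big),\qquad\phi=t.\tag{19}$$

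Here $\ell(t;\kappa)$ is the spherical void, and the subscript $r$ denotes a derivative.

The Misner–Sharp mass is $r^3E/6$. Einstein's equations give no energy flux, the density $\partial_r(r^3E)/\partial_r\mathcal R^3$, and the radial pressure $-V$. This pressure is independent of $r$ and the flow is geodesic, so the Bianchi identity makes the tangential pressure equal to it. Thus (19) solves (2), with

$$\rho_b\,\mathcal R^2\mathcal R_r=\rho_{b0}r^2,\qquad \lambda\,\mathcal R^2\mathcal R_r=\rho_{c0}r^2-\int_0^tV'\,\mathcal R^2\mathcal R_r\,ds .\tag{20}$$

Choose $\kappa(r)$ smooth, equal to the required depth for $r\le r_1$, and zero for $r\ge r_2$. Since $\partial_\kappa\ln\ell$ is bounded, a large enough ratio $r_2/r_1$ allows $|r\kappa_r\,\partial_\kappa\ln\ell|\le\frac12$ for all $t\le T$. Then $\frac12\ell\le\mathcal R_r\le\frac32\ell$, so no shells cross. Equations (10) and (20) give $\lambda>0$ everywhere at early times. Only the ratio $r_2/r_1$ is constrained, so $r_2$ can be arbitrarily small. We have proved our main result.

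**Result 2.** *Let the history satisfy (10). The following are equivalent.*

1. *In every solution, each flow line that extends back to $\phi=0$ and is initially ghost-free remains ghost-free for $\phi\le T$.*
2. *$\lambda_M\ge0$ on $(0,T]$.*

*If they hold, then $\lambda\ge\lambda_M$ on every such line. If they fail, there is a caustic-free solution that is initially ghost-free, equals the reconstructed universe outside an arbitrarily small comoving ball, and develops $\lambda+\rho_b<0$ inside it.*

The criterion involves one ordinary differential equation and does not depend on $\rho_{c0}$. It can also be bracketed by quadratures of the data. From (3) and (11),

$$\frac{d}{dt}\big[(I_3-\lambda_M)a^3\big]=3(h_M-H)\lambda_Ma^3,\qquad \frac{d}{dt}\big[(\lambda_M-I_{9/2})\ell_M^3\big]=3\big(\tfrac32H-h_M\big)I_{9/2}\,\ell_M^3 .\tag{21}$$

Both brackets vanish at $t=0$. Using (15), and understanding each inequality to hold on all of $(0,T]$, we obtain

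$$V'\le0\;\Longrightarrow\;I_{9/2}\ge0\;\Longrightarrow\;\lambda_M\ge0\;\Longrightarrow\;(1+\omega)\rho_{de}\ge\lambda_M\ge0 .\tag{22}$$

So *any* epoch of effective phantom dark energy leads to a violation of the NEC by the total energy-momentum tensor in some void. The physical reason is visible in (3). A growing potential drains the dust at the same rate per unit volume everywhere, and a void has less dust to supply.

## IV. Voids: the critical depth and density

We now locate the failure when $\lambda_M$ becomes negative, assuming $\bar\lambda>0$ on $(0,T]$. Call a flow line *adiabatic* if it starts with the same composition as the background. This means that $\ell$ can be normalized so that $\rho_b\ell^3=\rho_{b0}$ and

$$\ell\to0,\qquad\lambda\ell^3\to\rho_{c0},\qquad V\ell^3\to0\qquad\text{as }t\to0 .$$

Its shear is arbitrary. Its baryon density relative to the mean, at equal $\phi$, is $\Delta=(a/\ell)^3$.

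Near $t=0$, Eq. (4) makes $\ell$ concave, and hence increasing. By (6), $\kappa$ is then non-increasing and has a limit $\kappa_i\in(-\infty,\infty]$ as $t\to0$. We call $\kappa_i$ the *primordial depth*.

Let $\kappa_c$ be the supremum of the depths of those spherical voids that are ghost-free on $(0,T]$. It is positive by continuity. By (17) and Result 2, it is finite exactly when $\lambda_M$ becomes negative.

Take an adiabatic line with $\kappa_i<\kappa_c$, and a ghost-free spherical void of depth $\kappa_*>\kappa_i$. For both, (5) gives $\dot y\to\frac12\sqrt{3\rho_{m0}}$, so $\ell/\ell_*\to1$. By (6), at early times,

$$\frac{d}{dt}\big(y\dot y_*-y_*\dot y\big)=yy_*\Big[\frac34\Big(\frac{\kappa_*}{\ell_*^2}-\frac{\kappa}{\ell^2}\Big)+\frac\Sigma2\Big]>0 .$$

The Wronskian vanishes at $t=0$, so $\xi>0$ at early times. The second form of (7) shows that $\eta\ell_*^3$ and $\eta_b\ell_*^3$, which start from zero, are then non-negative as well. The system (7) propagates these signs, giving $\lambda\ge\lambda_*\ge0$.

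**Result 3.** *Every adiabatic flow line with primordial depth $\kappa_i<\kappa_c$ is ghost-free for $\phi\le T$, whatever its shear. No spherical void of depth greater than $\kappa_c$ stays ghost-free up to $T$.*

Since shear can protect an element, one might hope to reach very low densities through anisotropic expansion. We now exclude this when $V$ is non-decreasing and not constant on $(0,T]$, as happens when the dark energy starts out phantom in the CPL family.

In that case

$$\lambda\ell^3=\rho_{c0}-\int_0^tV'\ell^3ds\tag{23}$$

is non-increasing on every adiabatic line, and $\lambda_M(T)<0$. So $\kappa_c$ is finite. The critical void $\ell_c$ has $\lambda(T)=0$, and all deeper spherical voids have $\lambda(T)<0$. Put $\Delta_c=a^3(T)/\ell_c^3(T)$.

Suppose that an adiabatic line has $\lambda(T)\ge0$ and $\Delta(T)<\Delta_c$. Then $\lambda\geq0$ and $E\ge0$ throughout. By continuity we can choose a spherical void of depth $\kappa_*>\kappa_c$ with $\ell(T)>\ell_*(T)$. This void solves

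$$\dot y=F(y,E):=\tfrac32\sqrt{\kappa_*y^{2/3}+E/3},\qquad\dot E=2VyF(y,E).\tag{24}$$

Both right sides are non-decreasing in $y$ and $E$, and locally Lipschitz for $y>0$, $E\ge0$. The Kamke–Müller comparison theorem [18] then gives the following. A pair $(y,E)$ with $\dot E=2Vy\dot y$ and $\dot y\ge F$ that starts above $(y_*,E_*)$ in both components stays above it. The same holds with all inequalities reversed.

This remains true for an adiabatic line when the comparison starts at $t=0$. To see it, compare with $(c^{3/2}y_*,c^3E_*)$, which solves (24) with $\kappa_*$ replaced by $c^2\kappa_*$. Take $c<1$ in the first case and $c>1$ in the second. The limits of $E$ and the bounds on $y/t$ give strict ordering near $t=0$, and we then let $c\to1$.

Next consider the set of times at which $\dot\ell>0$ and $\kappa>\kappa_*$. Going backwards from such a time, $\kappa$ cannot decrease while $\dot\ell>0$, by (6). Also $\dot\ell^{\,2}\ge\kappa>\kappa_*$, so $\dot\ell$ cannot reach zero. The set is therefore an initial interval, with endpoint $t_\kappa$; we put $t_\kappa=0$ if it is empty.

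By (5), $\dot y\ge F$ before $t_\kappa$. After $t_\kappa$ we have $\dot y\le F$, including during any contraction. The first comparison gives $\ell\ge\ell_*$ up to $t_\kappa$.

Suppose $\ell<\ell_*$ at some time, and let $t_1\ge t_\kappa$ be the infimum of such times. If $t_1>0$, then $\ell(t_1)=\ell_*(t_1)$ and $\ell\ge\ell_*$ before $t_1$, so (23) gives $E(t_1)\le E_*(t_1)$. The reversed comparison, started at $t_1$, now yields $\ell(T)\le\ell_*(T)$. It does so also if $t_1=0$. This contradicts the choice of $\kappa_*$, so $\ell\ge\ell_*$ on all of $(0,T]$.

But then (23) gives $\lambda\ell^3\le\lambda_*\ell_*^3<0$ at $T$, contrary to our assumption. No such line exists.

Finally, the condition $\lambda(T)=0$ for the critical void reads

$$\bar\rho_c(T)\,\Delta_c=\int_0^TV'(s)\,\frac{\ell_c^3(s)}{\ell_c^3(T)}\,ds .$$

By (15), the ratio in the integrand lies between $[a(s)/a(T)]^{9/2}$ and $[a(s)/a(T)]^3$.

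**Result 4.** *Let $V$ be non-decreasing and not constant on $(0,T]$. The minimum of $\Delta(T)$ over all adiabatic flow lines with $\lambda(T)\ge0$ is $\Delta_c$, and the critical spherical void attains it. Moreover,*

$$-\frac{I_{9/2}(T)}{\bar\rho_c(T)}\;\le\;\Delta_c\;\le\;-\frac{(1+\omega)\rho_{de}}{\bar\rho_c}\bigg|_{T}.\tag{25}$$

The spherical void is thus extremal in two opposite senses. For a given primordial depth it is the first element to become a ghost, and for a given final density it is the last.

Since $\lambda+\rho_b$ obeys the same equation as $\lambda$, Result 4 also holds for the total NEC. One only replaces $\rho_{c0}$ by $\rho_{m0}$, provided $\bar\lambda+\bar\rho_b>0$.

## V. CPL parametrization: which potentials are viable

Take $\omega=\omega_0+\omega_a(1-a)$ and write $\omega_\infty=\omega_0+\omega_a$. Then

$$\rho_{de}=\rho_{de,0}\,a^{-3(1+\omega_\infty)}e^{3\omega_a(a-1)},$$

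and (8) gives $V=-\omega\rho_{de}$, which is the potential of Ref. [4]. Its slope is

$$\frac{dV}{d\ln a}=\rho_{de}\,\big(3\omega^2+2\omega+\omega_\infty\big).\tag{26}$$

The quadratic is convex, and $\omega$ moves monotonically from $\omega_\infty$ to $\omega_0$. It is enough to check the two endpoints. By Result 1, the model is ghost-free for all data up to the present time $t_0$ if and only if

$$-1\le\omega_0+\omega_a\le0\qquad\text{and}\qquad\omega_a\le-3\omega_0(1+\omega_0).\tag{27}$$

The hypotheses (10) hold up to $t_0$ when $\omega_0<0$ and $\omega_\infty<0$. Using $V=\rho_{de}+\frac13a\,d\rho_{de}/da$ and integrating by parts, we find

$$I_{9/2}=\big(\omega+\tfrac32\big)\rho_{de}-\tfrac94a^{-9/2}\int_0^a\rho_{de}\,a'^{\,7/2}da' .$$

The integral is an incomplete gamma function, so that

$$\frac{I_{9/2}}{\rho_{de}}=\omega+\frac32-\frac{9}{4\nu}\,{}_1F_1(1;\nu+1;-3\omega_aa),\qquad\nu=\frac32-3\omega_\infty .\tag{28}$$

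Result 2 and Eq. (22) now divide this range of parameters into three regions.

- If $\omega_\infty<-1$ or $\omega_0<-1$, there is a phantom epoch and the criterion fails.
- If (27) holds, the criterion is satisfied.
- Otherwise $V$ first decreases and then increases. The criterion reduces to the single inequality $\lambda_M(t_0)\ge0$. It is satisfied whenever (28) is non-negative at $a=1$.

The third region shows that the criterion lies strictly between monotonicity of $V$ and $\omega\ge-1$. For $(\omega_0,\omega_a)=(-0.95,0.3)$, condition (27) fails. Yet three terms of the alternating series bound the last term of (28) by $0.543<0.55$, so the criterion holds.

In the other direction, $\omega_0=-1$ with $0<\omega_a<1$ is never phantom before $t_0$. If the criterion held, (15) and (21) would give $I_3(t_0)>0$, whereas $I_3(t_0)=0$. So it fails.

We turn to the fits. Ref. [4] keeps dark matter as a separate fluid. Then $\bar\lambda=(1+\omega)\rho_{de}$, which is already negative at some time in each of its three cases. We give these potentials their best chance by letting the mimetic field carry the dark matter.

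Case (a), with $(\omega_0,\omega_a)=(-1.03,0.26)$, still fails the criterion because $\omega_0<-1$. Case (b), with $(-1.1,1.41)$, violates (27); it also has $\omega_\infty>0$ and hence no early matter era. Case (c) has $(-0.96,-0.29)$ and $\Omega_m=0.315$. We add as case (d) the fit to DESI, CMB and supernova data used in Ref. [8], with $(-0.75,-0.83)$ and $\Omega_m=0.318$. We take $\Omega_b=0.050$ in the last two cases.

In (c) and (d) the potential grows until the time $t_p$ at which

$$\omega=\omega_p=-\tfrac13\big(1+\sqrt{1-3\omega_\infty}\big),$$

and it decreases from then until today. An element that is ghost-free at $t_p$ therefore stays so. Applying (25) and (28) at $T=t_p$, where a few terms of the series suffice, gives:

| Case | $a_p$ | $z_p$ | $\omega_p$ | $\rho_{de}/\bar\rho_c$ | ${}_1F_1$ | Critical density |
|---|---|---|---|---|---|---|
| (c) | 0.6558 | 0.52 | −1.0598 | 0.7168 | 1.0990 | $0.022\le\Delta_c\le0.043$ |
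| (d) | 0.5398 | 0.85 | −1.1319 | 0.4307 | 1.2210 | $0.031\le\Delta_c\le0.057$ |

Both backgrounds are far from the limit, with $\bar\lambda>0.94\,\bar\rho_c$ up to the present. The problem is thus invisible in linear perturbation theory. Nevertheless, in case (d) every adiabatic element with $\Delta<0.031$ at $z=z_p$ has $\lambda<0$, whatever its shape. If $\Delta<0.026$, the total energy-momentum tensor, baryons included, violates the NEC.

## VI. Final remarks

We have supplemented the reconstruction of the mimetic potential with an exact test of its viability in inhomogeneous universes. The test consists of evolving one empty void, Eq. (16). Merging dark matter and dark energy into a geodesic fluid can remove a phantom epoch from the background, but the violation of the NEC then reappears in voids, at the thresholds of Results 3 and 4.

The redefinition $\lambda=e^{\hat\lambda}$ suggested in Ref. [12] does not change this conclusion. It leaves the equations unchanged while $\lambda>0$. In the solutions (19), $\hat\lambda$ then diverges at a finite time at which the metric is regular.

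Our analysis has some limits. It neglects radiation in the background, treats baryons as comoving dust, and follows each flow line only until it meets a caustic. What we prove concerns the sign of $\lambda$; its interpretation as a ghost is taken from Refs. [3, 10–12].

We have also not computed the fraction of space that lies below $\Delta_c$, which depends on the small-scale spectrum. It need not be small. For particle cold dark matter, the median unsmoothed density today has been estimated at a few thousandths of the mean [19].

The obstruction relies on exactly geodesic flow. Unified scalar models of Born–Infeld type [20] can obey the NEC identically, at the price of a sound speed that grows as the density falls. If the phantom crossing is confirmed, a unified perfect fluid that respects the NEC must likewise depart from geodesic motion in deep voids.
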